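\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\del}{\partial}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\qHAut}{\operatorname{qHAut}}
\newcommand\dgal[1]{\left\{\!\!\left\{#1\right\}\!\!\right\}}

\begin{document}

\title[Rigidity of double quasi-Poisson algebras of quivers]{Rigidity of double quasi-Poisson algebras of quivers\\ and exotic double Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon proved that Van den Bergh's double (quasi-)Poisson algebra of a quiver is determined by the underlying graph. We show that in the multiplicative setting there are no other structures at all: every double bracket on the localised path algebra which admits a multiplicative moment map is isomorphic to Van den Bergh's. Moreover, the algebra determines the graph, every morphism between these quasi-Hamiltonian algebras is invertible, and the morphisms are described by braids. In the additive setting, uniqueness fails for every quiver which is not a forest. If the graph has a cycle of length at least two, or two loops at one vertex, the path algebra of the double carries infinitely many non-isomorphic bisymplectic structures.
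\end{abstract}

\maketitle

\section{Introduction}

The double brackets of Van den Bergh \cite{VdB} are operations $A\times A\to A\otimes A$ on an associative algebra which induce brackets on all its representation schemes. Their best known examples come from a quiver $Q$. The path algebra $\kk\bQ$ of the double of $Q$ is a Hamiltonian algebra, and its localisation $A_Q$ at the elements $1+aa^\ast$, $a\in \bQ$, is a quasi-Hamiltonian algebra. These two structures are responsible for the Poisson geometry of quiver varieties and of multiplicative quiver varieties.

The first construction uses the orientation of $Q$, and the second also uses an ordering of the arrows at each vertex. It is known that these choices do not affect deformed and multiplicative preprojective algebras \cite{CBH,CBS}, nor multiplicative quiver varieties \cite{Y}. Fairon \cite[Theorem 1.1]{F} lifted these statements to double brackets: up to isomorphism, both (quasi-)Hamiltonian algebras depend only on the graph underlying $Q$. Bozec, Calaque and Scherotzke \cite{BCS} later recovered the same structures from relative Calabi--Yau structures. These results identify with one another certain structures which have been constructed explicitly. They leave open the following question:
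\begin{center}
\textit{Is Van den Bergh's structure the only one, and what are all its morphisms?}
\end{center}
For $A_Q$ we give a complete answer. Below, $\kk$ is a field of characteristic zero, $B$ is the span of the vertex idempotents, and $(\dgal{-,-}_Q,\Phi)$ is Van den Bergh's structure on $A_Q$. All brackets and morphisms are $B$-linear.

\begin{thm}[See Theorem \ref{Thm:Unique}]\label{Thm:A}
Let $Q$ be any quiver, and let $\dgal{-,-}$ be any double bracket on $A_Q$ which admits a multiplicative moment map $\Psi$. Then there is a unique $\lambda\in B^\times$ such that
$$(A_Q,\dgal{-,-},\Psi)\simeq (A_Q,\dgal{-,-}_Q,\lambda\Phi)\,.$$
\end{thm}

We assume neither non-degeneracy nor the quasi-Poisson identity, which is thus a consequence of the moment map condition. The algebra $A_Q$ does not involve the orientation or the orderings, so the multiplicative half of Fairon's theorem is the special case in which $\dgal{-,-}$ is Van den Bergh's bracket for another choice of these data. Our second result contains the converse of that statement.

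\begin{thm}[See Corollary \ref{Cor:Graph}, Theorem \ref{Thm:Morph} and Corollary \ref{Cor:Braid}]\label{Thm:B}
Let $Q,Q'$ be quivers with the same vertex set.
\begin{enumerate}
\item The $B$-algebras $A_Q$ and $A_{Q'}$ are isomorphic if and only if $Q$ and $Q'$ have the same underlying graph.
\item Every morphism of quasi-Hamiltonian algebras $A_Q\to A_{Q'}$ is an isomorphism. Conversely, every algebra isomorphism which preserves the moment maps also preserves the double brackets.
\item The automorphism group of the quasi-Hamiltonian algebra $A_Q$ fits in an exact sequence
$$1\to(\kk^\times\times\Z)^{Q}\to\qHAut(A_Q)\to\mathfrak{B}_Q\to1\,,$$
where $\mathfrak B_Q$ is an explicit subgroup of finite index in the product of the braid groups $\Br_{n_s}$, and $n_s$ is the valency of the vertex $s$.
\end{enumerate}
\end{thm}

One might expect the additive analogue of Theorem \ref{Thm:A}, at least for non-degenerate brackets. It would be a polynomial version of the formal noncommutative Darboux theorem, see \cite[Theorem 6.2]{Gi}. We show that it is false.

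\begin{thm}[See Theorem \ref{Thm:Exotic} and Corollary \ref{Cor:Forest}]\label{Thm:C}
If $Q$ is not a forest, then $\kk\bQ$ has a Hamiltonian structure whose bracket is not isomorphic to Van den Bergh's. If the graph of $Q$ contains a cycle of length at least two, or two loops at one vertex, then $\kk\bQ$ has infinitely many pairwise non-isomorphic Hamiltonian structures defined by bisymplectic forms.
\end{thm}

In particular, the polynomial Darboux theorem fails for the free algebra on four generators. We do not decide the additive uniqueness question for forests.

Let us indicate the earlier ideas on which we rely. The passage between double brackets and Fox pairings is due to Massuyeau and Turaev \cite{MT2}. The principle that the intersection pairing of a surface is determined by the boundary loop appears in \cite[\S6]{MT1} and \cite{No}, and Lemma \ref{L:Det} is its counterpart for $A_Q$. Bases for $A_Q$ and its quotients were studied by Kaplan and Schedler \cite{KS}, and the link with curves glued according to the graph is familiar from \cite{BK}. The isomorphisms in \S\ref{ss:Iso} extend the formulas of Crawley-Boevey and Shaw \cite{CBS}. The key step towards Theorem \ref{Thm:A} is to recognise an unknown moment map as the boundary word of a planar surface. The criterion that we use is a version over a field of the Eckmann--M\"uller characterisation of surface pairs \cite{EM}. We prove it directly with Whitehead graphs of line patterns, in the spirit of \cite{CM}.

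\medskip

\textbf{Outline of the paper.} Section \ref{S:Base} fixes the conventions. Section \ref{S:Ham} treats the additive case and is independent of the later sections. In Section \ref{S:Alg}, we embed $A_Q$ in the algebra of a free groupoid and determine its units and isomorphisms. Section \ref{S:qHam} contains the classification of the brackets and of their morphisms. The criterion on free groups is proved in Appendix \ref{App}.

\section{Basic definitions}\label{S:Base}

We fix a finite set $I$ and put $B=\bigoplus_{s\in I}\kk e_s$. Tensor products are over $\kk$, and we write $d=d'\otimes d''$ and $d^\circ=d''\otimes d'$ for $d\in A\otimes A$.

\subsection{Double brackets}

We follow \cite{VdB,F}. The outer and inner bimodule structures on $A\otimes A$ are $xdy=xd'\otimes d''y$ and $x\ast d\ast y=d'y\otimes xd''$. A \emph{double derivation} is a derivation $A\to A\otimes A$ for the outer structure which vanishes on $B$. A \emph{double bracket} is a bilinear map such that each $\dgal{x,-}$ is a double derivation and $\dgal{x,y}=-\dgal{y,x}^\circ$. It follows that
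\begin{equation}\label{Eq:inder}
\dgal{xy,z}=\dgal{x,z}\ast y+x\ast\dgal{y,z}\,.
\end{equation}
A \emph{moment map} is an element $\mu=\sum_s\mu_s$, with $\mu_s\in e_sAe_s$, such that
$$\dgal{\mu_s,x}=E_s(x):=xe_s\otimes e_s-e_s\otimes e_sx\qquad\text{for all }x\in A\,.$$
A \emph{multiplicative moment map} is an invertible element $\Psi=\sum_s\Psi_s$, with $\Psi_s\in e_sAe_s$, such that
\begin{equation}\label{Eq:Mom}
\dgal{\Psi_s,x}=\tfrac12\left(xe_s\otimes\Psi_s-e_s\otimes\Psi_sx+x\Psi_s\otimes e_s-\Psi_s\otimes e_sx\right)\qquad\text{for all }x\in A\,.
\end{equation}
This condition is preserved when $\Psi$ is multiplied by an element of $B^\times$. A \emph{(quasi-)Hamiltonian algebra} is an algebra with a double (quasi-)Poisson bracket and a (multiplicative) moment map. We shall not need the explicit form of the Poisson and quasi-Poisson identities. A morphism of double brackets is a morphism of $B$-algebras $\phi$ with $\dgal{\phi x,\phi y}=(\phi\otimes\phi)\dgal{x,y}$. A morphism of (quasi-)Hamiltonian algebras must also preserve the moment maps.

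\subsection{Quivers}

Let $Q$ be a finite quiver with vertex set $I$, and let $\bQ$ be its double. An arrow $a$ goes from $t(a)$ to $h(a)$, and paths are read from left to right. We put $\epsilon(a)=1$ if $a\in Q$ and $\epsilon(a)=-1$ otherwise. An \emph{edge} is a pair $\{a,a^\ast\}$. The set $T_s=\{a\in\bQ\mid t(a)=s\}$ has $n_s$ elements, and we fix a total order on it.

Van den Bergh's double Poisson bracket $\dgal{-,-}_0$ on $\kk\bQ$ is given by $\dgal{a,a^\ast}_0=\epsilon(a)\,e_{h(a)}\otimes e_{t(a)}$, and it vanishes on the other pairs of arrows. Its moment map is $\mu=\sum_{a\in Q}[a,a^\ast]$.

The algebra $A_Q$ is obtained from $\kk\bQ$ by inverting $g_a=e_{t(a)}+aa^\ast$ at the vertex $t(a)$, for each $a\in\bQ$. By \cite[\S6.7]{VdB}, it has a double quasi-Poisson bracket $\dgal{-,-}_Q$ with multiplicative moment map
\begin{equation}\label{Eq:Phi}
\Phi=\sum_s\Phi_s\,,\qquad\Phi_s=\prod^{\longrightarrow}_{a\in T_s}g_a^{\epsilon(a)}\,.
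\end{equation}
Formulas for this bracket are listed in \cite[\S4.3]{F}. They are needed only in \S\ref{ss:Morph}.

\section{Double Poisson brackets on path algebras}\label{S:Ham}

\subsection{Bisymplectic forms}

Let $A=\kk\bQ$. The double derivations of $A$ form a bimodule $D$ for the inner structure. A $2$-form $\omega$ in the Karoubi--de Rham complex of $A$ over $B$ defines a bimodule map $D\to\Omega^1_BA$, $\Theta\mapsto\imath_\Theta\omega$, where
$$\imath_\Theta(dx\,dy)=\Theta(x)''\,dy\,\Theta(x)'-\Theta(y)''\,dx\,\Theta(y)'\,.$$
The form is \emph{bisymplectic} if it is closed and this map is bijective \cite{CBEG}. In that case, define $H_x\in D$ by $\imath_{H_x}\omega=dx$. Then $\dgal{x,y}=H_x(y)$ is a double Poisson bracket \cite[\S A.3]{VdB}. Since $\imath_{E_s}(dy\,dx)=e_s\,d[x,y]\,e_s$, a bisymplectic form $\sum_i dy_i\,dx_i$ has the moment map $\sum_i e_s[x_i,y_i]e_s$ at the vertex $s$. The form $\omega_0=\sum_{a\in Q}da^\ast da$ gives $\dgal{-,-}_0$, and from now on $H_x=\dgal{x,-}_0$.

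\subsection{Exotic structures}

Assume that the graph of $Q$ contains a cycle of length at least two, or two loops at one vertex. By \cite[Theorem 1.1]{F} we are free to reorient $Q$. So we may assume that $Q$ has a closed path $abp$ without repeated arrows, where $a,b$ are arrows and $p$ is a possibly trivial path. For $m\geq0$, set
$$u=aa^\ast a\,,\qquad v=bb^\ast b\,p\,,\qquad v_m=v(uv)^m\,,\qquad\omega^{(m)}=\omega_0+dv_m\,du\,.$$
This imitates the addition of a magnetic term on a cotangent bundle. Up to sign, $u$ would be the momentum conjugate to $a^{-1}$ if $a$ were invertible.

\begin{lem}\label{L:Twist}
The form $\omega^{(m)}$ is bisymplectic, with moment map $\mu+[u,v_m]$. Its double bracket satisfies
\begin{equation}\label{Eq:ab}
\dgal{a,b}^{(m)}=-\sum_{i+j=m}bp(uv)^ja\otimes a(vu)^ib\,.
\end{equation}
\end{lem}
\begin{proof}
We have $H_u(a)=-a\otimes a$ and $H_u(a^\ast)=a^\ast a\otimes e_{t(a)}+e_{h(a)}\otimes aa^\ast$. Hence
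$$H_u(u)=-a\otimes u+(u\otimes a+a\otimes u)-u\otimes a=0\,.$$
The same holds for $bb^\ast b$. So $\dgal{-,-}_0$ vanishes on the subalgebra generated by $u$, $bb^\ast b$ and the arrows of $p$, which contains $v_m$. Define $N:D\to D$ by
$$N(\Theta)=\Theta(v_m)''\ast H_u\ast\Theta(v_m)'-\Theta(u)''\ast H_{v_m}\ast\Theta(u)'\,.$$
Then $\imath_\Theta\omega^{(m)}=\imath_{\Theta+N(\Theta)}\omega_0$. Each $N(\Theta)$ kills $u$ and $v_m$, so $N^2=0$. Thus the closed form $\omega^{(m)}$ is bisymplectic, and $\dgal{x,-}^{(m)}=H_x-N(H_x)$.

As $H_a(b)=H_u(b)=0$ and $H_a(u)=a\otimes a$, we find $\dgal{a,b}^{(m)}=a\ast\dgal{v_m,b}_0\ast a$. Finally, $H_b(u)=0$ and $H_b(v)=b\otimes bp$ give $H_b(v_m)=\sum_{i+j=m}(vu)^ib\otimes bp(uv)^j$, and \eqref{Eq:ab} follows by antisymmetry.
\end{proof}

\begin{thm}\label{Thm:Exotic}
None of the brackets $\dgal{-,-}^{(m)}$ is isomorphic to $\dgal{-,-}_0$, and they fall into infinitely many isomorphism classes.
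\end{thm}
\begin{proof}
Filter $A$ by the length of paths, and $A\otimes A$ by the total length. Note that $\deg(xy)=\deg x+\deg y$ for non-zero $x\in Ae_s$ and $y\in e_sA$. By the derivation rules, for every double bracket on $A$ there is an integer $K$ such that
$$\deg\dgal{x,y}\leq\deg x+\deg y+K\qquad\text{for all }x,y\in A\,.$$
For $\dgal{-,-}_0$ we can take $K=-2$.

Let $\phi$ be an isomorphism from $\dgal{-,-}^{(m)}$ to a bracket with constant $K$. The elements $\phi(uv)$ and $\phi(vu)$ have the same degree $\ell$, and $\ell\geq1$ because $uv\notin B$. Apply $\phi\otimes\phi$ to \eqref{Eq:ab}. The leading parts of the $m+1$ summands have the same total degree and pairwise distinct bidegrees, so they do not cancel. Therefore
$$\deg\dgal{\phi a,\phi b}\geq 2\deg\phi a+2\deg\phi b+m\ell\,,$$
which forces $m\leq K$. This is impossible for $K=-2$, and each isomorphism class contains only finitely many of the brackets.
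\end{proof}

\begin{cor}\label{Cor:Forest}
If $Q$ is not a forest, then $\kk\bQ$ has a Hamiltonian structure whose bracket is not isomorphic to $\dgal{-,-}_0$.
\end{cor}
\begin{proof}
It remains to consider a quiver with a loop $a$. The algebra $\kk[x]$ is Hamiltonian for $\dgal{x,x}=x\otimes1-1\otimes x$, with moment map $x$. Use two copies of it for $a$ and $a^\ast$, and Van den Bergh's structure for the other arrows. By fusion \cite[Proposition 3.5]{F}, we get a Hamiltonian structure on $A$ with moment map $\mu-[a,a^\ast]+a+a^\ast$. This element is not in $B+[A,A]$, whereas $\mu\in[A,A]$. An isomorphism of brackets preserves moment maps up to an element of $B$ \cite[Lemma 3.3]{F}, so there is none.
\end{proof}

\begin{rem}
What remains true additively is that $\mu$ determines the bracket, as follows from the formalism of \cite{CBEG}. View $\Omega^1_BA$ inside $A\otimes_BA$ by $dx=x\otimes1-1\otimes x$. Then $\imath_\Theta\omega_0=-\Theta(\mu)^\circ$, so no non-zero double derivation kills $\mu$. Hence every automorphism of $\kk\bQ$ which fixes $\mu$ preserves $\dgal{-,-}_0$. In particular, the transitive action of \cite{BP} on the quiver varieties $\mathcal C_{n,2}$ is induced by automorphisms of Hamiltonian algebras, a point left open in \cite[\S5.2.1]{F}.
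\end{rem}

\section{Morphisms of localised path algebras}\label{S:Alg}

No bracket is used in this section. We write $e$ for a vertex idempotent determined by the context. Let $G_s$ be the free group on the symbols $g_a$, $a\in T_s$, and let $\kk G=\bigoplus_s\kk G_s$. The algebra $A_Q$ is generated by $\kk G$ and the arrows of $\bQ$, with the relations
\begin{equation}\label{Eq:Rel}
aa^\ast=g_a-e\qquad(a\in\bQ)\,.
\end{equation}
They imply that $g_aa=ag_{a^\ast}$.

\subsection{Embedding in a groupoid algebra}

Let $\Pi$ be the groupoid with object set $I$ generated by the groups $G_s$ and by arrows $\hat a:t(a)\to h(a)$, $a\in\bQ$, subject to
$$\widehat{a^\ast}=\hat a^{-1}\,,\qquad g_a\hat a=\hat ag_{a^\ast}\,.$$
It is freely generated by the $\hat a$ and $g_a$ with $a\in Q$, so its vertex groups $\Pi_s$ are free.

It is also the fundamental groupoid of a graph of groups, and the normal form theorem \cite{Hi,Se} reads as follows. Call a word $r_0\hat a_1r_1\cdots\hat a_nr_n$, with $r_i\in\bigsqcup_sG_s$, \emph{reduced} if there is no $i$ such that $a_{i+1}=a_i^\ast$ and $r_i\in\langle g_{a_i^\ast}\rangle$. Every $\gamma\in\Pi$ is represented by a reduced word, which is unique up to moving powers of $g_{a_i}$ across $\hat a_i$. We call $\tau=(a_1,\ldots,a_n)$ the \emph{type} of $\gamma$, and $n$ its \emph{length}. Let $\Pi_\tau$ be the set of elements of type $\tau$. Inserting $g_{a_i}$ just before $\hat a_i$ defines commuting permutations $z_1,\ldots,z_n$ of $\Pi_\tau$.

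Define $\iota:A_Q\to\kk\Pi$ to be the identity on $\kk G$, with $\iota(a)=\hat a$ for $a\in Q$ and $\iota(a)=(g_a-e)\hat a$ for $a\in\bQ\setminus Q$. The relations \eqref{Eq:Rel} are respected.

\begin{lem}\label{L:Embed}
The map $\iota$ is injective, and it identifies $A_Q$ with
$$\bigoplus_\tau A_\tau\,,\qquad A_\tau=\Big(\prod_{i:\,a_i\notin Q}(z_i-1)\Big)\kk\Pi_\tau\,.$$
The projection $P:A_Q\to\kk G$ on the part of length zero is a map of $\kk G$-bimodules. For $a\in\bQ$, it satisfies
\begin{equation}\label{Eq:P}
P(aA_Q)\subset(g_a-e)\kk G\,,\qquad P(A_Qa^\ast)\subset\kk G(g_a-e)\,.
\end{equation}
\end{lem}
\begin{proof}
Since $ag_{a^\ast}^ma^\ast=g_a^m(g_a-e)$, the algebra $A_Q$ is spanned by the reduced words $r_0a_1r_1\cdots a_nr_n$. Such a word depends only on the element $\gamma\in\Pi_\tau$ obtained by adding hats, and its image under $\iota$ is $\prod_{a_i\notin Q}(z_i-1)\gamma$. Each $g_a$ has infinite order in $\Pi$, so all orbits of $z_i$ are infinite and $z_i-1$ is injective on $\kk\Pi_\tau$. This proves the first claim.

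Each $A_\tau$ is a $\kk G$-subbimodule. The product of $a$ with a reduced word is reduced, unless that word starts with $g_{a^\ast}^ma^\ast$. In the latter case, the product is $g_a^m(g_a-e)$ times a shorter reduced word. This gives the first inclusion in \eqref{Eq:P}, and the second is symmetric.
\end{proof}

We now regard $A_Q$ as a subalgebra of $\kk\Pi$. Observe that if $\tau$ contains an arrow outside $Q$, then the coefficients of any element of $A_\tau$ sum to zero.

\begin{lem}\label{L:Units}
The group of units of $e_sA_Qe_s$ is $\kk^\times\times G_s$.
\end{lem}
\begin{proof}
The units of the algebra of a free group are trivial \cite{Hig}. So a unit has the form $\lambda\gamma$, with $\gamma\in\Pi_s$ and $\gamma^{\pm1}\in A_Q$. If $\gamma$ had positive length, the type of $\gamma$ or of $\gamma^{-1}$ would contain an arrow outside $Q$, against the preceding observation.
\end{proof}

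\begin{lem}\label{L:Conj}
Let $1\neq g\in G_s$, $g'\in G_t$ and $0\neq x\in e_s\kk\Pi e_t$. Assume that $\lambda gx=\lambda'xg'$ with $\lambda,\lambda'\in\kk^\times$.
\begin{enumerate}
\item We have $\lambda=\lambda'$, and each $\gamma$ in the support of $x$ satisfies $g\gamma=\gamma g'$.
\item Such an element $\gamma$ has length at most one. If $\gamma=r\hat b\,r'^{-1}$, then $g=rg_b^mr^{-1}$ and $g'=r'g_{b^\ast}^mr'^{-1}$ for some $m\neq0$.
\item If $g$ is not a proper power in $G_s$, its centraliser in $\Pi_s$ is $\langle g\rangle$. Hence $x=f(g)\gamma$ for a Laurent polynomial $f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $\gamma\mapsto g\gamma g'^{-1}$ permutes the finite support of $x$, so $g^n=(\gamma g'\gamma^{-1})^n$ for some $n\geq1$. Roots are unique in the free group $\Pi_s$, whence $g\gamma=\gamma g'$. It follows that $gx=xg'$ and $\lambda=\lambda'$.

(2) Let $\gamma=r_0\hat a_1r_1\cdots\hat a_nr_n$ be reduced, with $n\geq1$. As $\gamma^{-1}g\gamma$ has length zero, the corresponding word is not reduced at its centre. Thus $r_0^{-1}gr_0=g_{a_1}^m$ with $m\neq0$. If $n\geq2$, the same argument gives $r_1^{-1}g_{a_1^\ast}^mr_1\in\langle g_{a_2}\rangle$. In a free group this forces $a_2=a_1^\ast$ and $r_1\in\langle g_{a_1^\ast}\rangle$, which is excluded. So $n=1$, and the formulas follow.

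(3) If an element of length one commuted with $g$, then by (2) the elements $g_b^m$ and $g_{b^\ast}^m$ would be conjugate in $G_s$, which is false. So the centraliser of $g$ lies in $G_s$, where it equals $\langle g\rangle$.
\end{proof}

\subsection{Isomorphisms}\label{ss:Iso}

Let $Q'$ be another quiver with vertex set $I$, and let $G'_s,\Pi',\epsilon',\Phi'$ be the objects attached to it. By Lemma \ref{L:Units}, a morphism $\phi:A_Q\to A_{Q'}$ induces group homomorphisms $\theta_s:G_s\to G'_s$ such that $\phi(g)\in\kk^\times\theta_s(g)$. We omit the index $s$ when it is clear.

Consider the following data: a bijection $\sigma:\bQ\to\bQ'$ which preserves tails and commutes with $\ast$; signs $\eta_a=\eta_{a^\ast}$ and elements $r_a\in G'_{t(a)}$ for $a\in\bQ$; scalars $c_a\in\kk^\times$ for $a\in Q$. We require that
\begin{equation}\label{Eq:theta}
\theta(g_a)=r_a\,g_{\sigma a}^{\eta_a}\,r_a^{-1}
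\end{equation}
defines an isomorphism $G_s\to G_s'$ for each $s$. For $a\in Q$ and $b=\sigma a$, put
\begin{equation}\label{Eq:mono}
\phi(a)=c_a\,r_a\,b\,r_{a^\ast}^{-1}\,,\qquad\phi(a^\ast)=c_a^{-1}\,r_{a^\ast}\,b^\ast\nu_a\,r_a^{-1}\,,\qquad\nu_a=\begin{cases}e&\text{if }\eta_a=1,\\-g_b^{-1}&\text{if }\eta_a=-1.\end{cases}
\end{equation}
We have $bb^\ast\nu_a=g_b^{\eta_a}-e$ and $b^\ast\nu_ab=g_{b^\ast}^{\eta_a}-e$. So \eqref{Eq:mono}, together with $\phi=\theta$ on $\kk G$, respects the relations \eqref{Eq:Rel}. We call the resulting morphism \emph{monomial}. It is an isomorphism: solving \eqref{Eq:mono} for $b,b^\ast$ and using $\theta^{-1}$ on $\kk G'$ gives a map in the other direction, which respects the relations by the same two identities.

\begin{prop}\label{Pr:Iso}
For a morphism $\phi:A_Q\to A_{Q'}$, the following are equivalent:
\begin{enumerate}
\item $\phi$ is an isomorphism;
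\item each $\theta_s$ is bijective, and $\phi(a)\notin\kk G'$ for all $a\in Q$;
\item $\phi$ is monomial.
\end{enumerate}
\end{prop}
\begin{proof}
We have just seen that (3) implies (1). Under either (1) or (2), the $\theta_s$ are bijective. Comparing ranks, $Q$ and $Q'$ then have the same number of edges. Fix $a\in Q$ and write $\phi(g_a)=\lambda g$, $\phi(g_{a^\ast})=\lambda'g'$. The element $g$ belongs to a basis of $G'_{t(a)}$. Since $\phi(a)\phi(a^\ast)=\lambda g-e\neq0$, Lemma \ref{L:Conj} applies to the images of $g_aa=ag_{a^\ast}$ and $g_{a^\ast}a^\ast=a^\ast g_a$. It gives $\lambda=\lambda'$ and
\begin{equation}\label{Eq:ff}
\phi(a)=f(g)\gamma\,,\qquad\phi(a^\ast)=\gamma^{-1}\tilde f(g)\,,\qquad f(T)\tilde f(T)=\lambda T-1\,,
\end{equation}
where $\gamma$ has length at most one and $f,\tilde f\in\kk[T^{\pm1}]$.

(1)$\Rightarrow$(2). Suppose that $\gamma$ has length zero for some $a$. Then some edge of $Q'$ occurs in none of the elements \eqref{Eq:ff}. The types avoiding this edge span a subalgebra of $\kk\Pi'$, which contains the image of $\phi$ but not $A_{Q'}$. This is a contradiction.

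(2)$\Rightarrow$(3). Now $\gamma=r\hat b\,r'^{-1}$. By Lemma \ref{L:Conj}, $g=rg_b^\eta r^{-1}$ and $g'=r'g_{b^\ast}^\eta r'^{-1}$, where $\eta=\pm1$ as $g$ is not a proper power. Put $\sigma a=b$ and $\sigma a^\ast=b^\ast$. The map $\sigma$ is bijective because $\theta$ is bijective on abelianisations.

If $b\notin Q'$, the coefficients of $\phi(a)$ sum to zero, so $f(1)=0$. If $b\in Q'$, we get $\tilde f(1)=0$ in the same way. In both cases $\lambda=1$, and the factor $g_b-e$ which converts $\hat b$ into $b$, or $\hat b^{-1}$ into $b^\ast$, is available. Hence
$$\phi(a)=r\,F(g_b)\,b\,r'^{-1}\,,\qquad\phi(a^\ast)=r'\,b^\ast\tilde F(g_b)\,r^{-1}\,,\qquad(T-1)F\tilde F=T^\eta-1\,,$$
for Laurent polynomials $F,\tilde F$. Thus $F\tilde F$ is $1$ or $-T^{-1}$, and $F=cT^m$. Taking $c_a=c$, $r_a=rg_b^m$ and $r_{a^\ast}=r'$ gives \eqref{Eq:mono}.
\end{proof}

\begin{cor}\label{Cor:Graph}
The $B$-algebras $A_Q$ and $A_{Q'}$ are isomorphic if and only if $Q$ and $Q'$ have the same underlying graph. Every isomorphism maps $G_s$ onto $G'_s$.
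\end{cor}
\begin{proof}
The bijection $\sigma$ of a monomial isomorphism identifies the graphs, and $\phi=\theta$ on $G_s$. The converse is clear from the definition of $A_Q$.
\end{proof}

\section{Double quasi-Poisson brackets on localised path algebras}\label{S:qHam}

\subsection{The moment map determines the bracket}

For each $s\in I$, take an oriented disc with holes indexed by $T_s$, and with a base point $s$ on its outer boundary. Identify its fundamental group with $G_s$, so that $g_a^{\epsilon(a)}$ goes around the hole $a$ and the outer boundary is the loop $\Phi_s$ of \eqref{Eq:Phi}. Glue the hole $a$ to the hole $a^\ast$ by an orientation-reversing map, for each $a\in Q$. We get a compact oriented surface $\Sigma$ with one base point on each boundary circle. As $\epsilon(a^\ast)=-\epsilon(a)$, the van Kampen theorem identifies its fundamental groupoid on these base points with $\Pi$.

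\begin{lem}\label{L:Det}
The only double bracket on $A_Q$ with multiplicative moment map $\Phi$ is $\dgal{-,-}_Q$.
\end{lem}
\begin{proof}
Let $\dgal{-,-}$ be another one, and let $x\in A_Q$. By \eqref{Eq:Mom} and antisymmetry, the double derivation $\delta=\dgal{x,-}-\dgal{x,-}_Q$ kills every $\Phi_s$. We show that $\delta=0$.

There is a double derivation of $\kk\Pi$ which takes the same values as $\delta$ on the free generators $a,g_a$ ($a\in Q$). It agrees with $\delta$ on $a^\ast$ because $aa^\ast=g_a-e$ and $a$ is invertible in $\Pi$. So it extends $\delta$, and we keep the same name for it.

The spaces $M_s=e_s\kk\Pi\otimes\kk\Pi e_s$ form a local system $M$ on $\Sigma$, where $\gamma\in\Pi$ acts by $d\mapsto\gamma d\gamma^{-1}$. The group $\Pi_s$ permutes the natural basis of $M_s$ freely, so $M_s$ is a free $\kk\Pi_s$-module. Therefore $H_1(\Sigma;M)$ is a direct sum of first homology groups of universal covers, and it vanishes. By Poincar\'e--Lefschetz duality, $H^1(\Sigma,\del\Sigma;M)=0$.

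The map $c(\gamma)=\delta(\gamma)\gamma^{-1}$ is a $1$-cocycle on $\Pi$ with values in $M$, and it vanishes on the boundary loops. Choose a cell decomposition of $\Sigma$ whose vertices are the base points. Then $c$ is a relative cellular cocycle, hence a relative coboundary. There are no non-zero relative $0$-cochains, so $c=0$.
\end{proof}

\subsection{Classification of the brackets}

Let $F$ be a free group. A \emph{Fox derivative} is a linear map $\del:\kk F\to\kk F$ such that $\del(xy)=\del(x)y+\del(y)$ for $x,y\in F$. A basis $Y$ of $F$ defines Fox derivatives $\del_y$ by
$$x-1=\sum_{y\in Y}(y-1)\,\del_yx\qquad(x\in F)\,,$$
and every Fox derivative satisfies $\del=\sum_y\del(y)\,\del_y$. The next result is proved in Appendix \ref{App}.

\begin{prop}\label{Pr:Planar}
Let $F$ be free on $x_1,\ldots,x_n$, and let $w\in F$. Assume that the elements $(x_i-1)\del_{x_i}w$ generate the augmentation ideal of $\kk F$ as a left ideal. Then $F$ has a basis $y_1,\ldots,y_n$ such that $w=y_1\cdots y_n$ and each $y_i$ is conjugate to $x_i$ or $x_i^{-1}$.
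\end{prop}

\begin{thm}\label{Thm:Unique}
Let $\dgal{-,-}$ be a double bracket on $A_Q$ with a multiplicative moment map $\Psi$. There exist $\lambda\in B^\times$ and an automorphism $\phi$ of $A_Q$ which sends $\dgal{-,-}_Q$ to $\dgal{-,-}$ and $\lambda\Phi$ to $\Psi$. The element $\lambda$ is unique.
\end{thm}
\begin{proof}
By Lemma \ref{L:Units}, $\Psi_s=\lambda_sw_s$ with $\lambda_s\in\kk^\times$ and $w_s\in G_s$. The element $w=\sum_sw_s$ is again a multiplicative moment map.

\emph{Step 1: each $w_s$ satisfies the hypothesis of Proposition \ref{Pr:Planar}.} Write $1$ for the unit of $\kk G_s$. Let $\pi:e_sA_Qe_s\to\kk$ be the composition of $P$ with the augmentation. Fix $r\in G_s$, and define
$$\del(x)=P\big(\dgal{x,r}'\big)\,\pi\big(\dgal{x,r}''\big)\in\kk G_s\qquad(x\in G_s)\,.$$
Since $P$ is a bimodule map, \eqref{Eq:inder} shows that $\del$ is a Fox derivative. For $a\in T_s$, we have
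$$\dgal{g_a,r}=\dgal{a,r}'a^\ast\otimes\dgal{a,r}''+\dgal{a^\ast,r}'\otimes a\dgal{a^\ast,r}''\,.$$
By \eqref{Eq:P}, the second term does not contribute to $\del(g_a)$, and $\del(g_a)\in\kk G_s(g_a-1)$. Consequently, $\del(w_s)=\sum_a\del(g_a)\,\del_{g_a}w_s$ lies in the left ideal $J$ generated by the elements $(g_a-1)\del_{g_a}w_s$.

The ideal $J$ also contains $w_s-1$, which is the sum of these elements. On the other hand, \eqref{Eq:Mom} gives $\del(w_s)=\frac12(r-1)(1+w_s)$. Hence
$$r-1=\del(w_s)-\tfrac12(r-1)(w_s-1)\in J\,.$$
As $r$ is arbitrary, $J$ is the augmentation ideal. So $G_s$ has a basis $(y_a)_{a\in T_s}$ such that
$$w_s=\prod^{\longrightarrow}_{a\in T_s}y_a\,,\qquad y_a=r_a\,g_a^{m_a}\,r_a^{-1}\,,\qquad m_a=\pm1\,.$$

\emph{Step 2: $m_{a^\ast}=-m_a$.} Let $\mathfrak m$ be the ideal generated by the arrows. The quotients $A_Q/\mathfrak m^j$ are the truncated path algebras, and
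$$w_s\equiv e_s+\sum_{a\in T_s}m_a\,aa^\ast\mod\mathfrak m^3\,.$$
Filter $A_Q\otimes A_Q$ by the total order in $\mathfrak m$. For $b\in\bQ$, the term of order zero in $\dgal{b^\ast,b}$ is $\kappa_b\,e_{t(b)}\otimes e_{h(b)}$ for some $\kappa_b\in\kk$. Antisymmetry gives $\kappa_{b^\ast}=-\kappa_b$.

Let $s=t(b)$. We compute the coefficient of $e_s\otimes b$ in $\dgal{w_s,b}$, modulo terms of order at least two. By \eqref{Eq:inder}, it comes only from $m_b\,b\ast\dgal{b^\ast,b}$ and equals $m_b\kappa_b$. By \eqref{Eq:Mom}, it equals $-1$. So $m_b\kappa_b=-1$ for all $b$, and the claim follows.

\emph{Step 3: conclusion.} The signs $\eta_a=\epsilon(a)m_a$ satisfy $\eta_a=\eta_{a^\ast}$. With $\sigma=\mathrm{id}$, $c_a=1$ and the above $r_a$, formula \eqref{Eq:theta} reads $\theta(g_a^{\epsilon(a)})=y_a$, and it defines automorphisms of the groups $G_s$. The associated monomial automorphism $\phi$ satisfies $\phi(\Phi)=w$. The pull-back of $\dgal{-,-}$ by $\phi$ has the multiplicative moment map $\Phi$, so it equals $\dgal{-,-}_Q$ by Lemma \ref{L:Det}. Finally, $\lambda$ is unique because every automorphism preserves the groups $G_s$, by Corollary \ref{Cor:Graph}.
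\end{proof}

\subsection{Application: morphisms and braids}\label{ss:Morph}

We use Artin's theorem in the form given in \cite[Theorem 1.9]{Bi}. An endomorphism of the free group on $x_1,\ldots,x_n$ which fixes $x_1\cdots x_n$ and permutes the conjugacy classes of the $x_i$ is an automorphism, and these automorphisms form the braid group $\Br_n$.

\begin{thm}\label{Thm:Morph}
Let $\phi:A_Q\to A_{Q'}$ be a morphism of $B$-algebras with $\phi(\Phi)=\Phi'$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is a morphism of quasi-Hamiltonian algebras;
\item $\phi$ is an isomorphism of algebras;
\item $\phi$ is monomial.
\end{enumerate}
\end{thm}
\begin{proof}
Statements (2) and (3) are equivalent by Proposition \ref{Pr:Iso}, and they imply (1) by Lemma \ref{L:Det}. Assume (1).

Let $C$ be the coordinate ring of the representation space of $A_Q$ of dimension vector $(1,\ldots,1)$. It is the commutative polynomial ring on the arrows of $\bQ$, with the $1+aa^\ast$ inverted. Write $\bar x\in C$ for the function defined by $x\in e_sA_Qe_t$. The double bracket induces a biderivation on $C$ by $\{\bar x,\bar y\}=\overline{\dgal{x,y}'}\;\overline{\dgal{x,y}''}$. The formulas in \cite[\S4.3]{F} give
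$$\{\bar a,\bar a^\ast\}=\bar g_a\quad(a\in Q)\,,\qquad\{\bar b,\bar c\}=\kappa(b,c)\,\bar b\,\bar c\quad(c\neq b,b^\ast)\,,$$
with constants such that $\kappa(b^\ast,c)=-\kappa(b,c)$. Thus, for $a\in Q$, we have $\{\bar g_a,-\}=-\bar g_a\,\xi_a$. Here $\xi_a$ is the derivation of the $\Z$-grading in which $\bar a$, $\bar a^\ast$ have degrees $1$, $-1$ and the other arrows have degree $0$. The same applies to $Q'$, and $\phi$ induces a ring homomorphism $C\to C'$ which preserves the biderivations.

For $c\in Q$, put $X_c=\overline{\phi(c)}$. It is non-zero, because its bracket with $\overline{\phi(c^\ast)}$ is a unit. For $a\in Q$, the unit $\overline{\phi(g_a)}$ is a scalar multiple of $\prod_{b\in Q'}\bar g_b^{\,m_{ab}}$ for some integers $m_{ab}$. Applying $\phi$ to $\{\bar g_a,\bar c\}=-\delta_{ac}\,\bar g_a\bar c$, we obtain
\begin{equation}\label{Eq:Euler}
\sum_{b\in Q'}m_{ab}\,\xi_b(X_c)=\delta_{ac}X_c\qquad(a,c\in Q)\,.
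\end{equation}
The case $c=a$ shows that $\theta(g_a)\neq1$. It also shows that $\phi(a)\notin\kk G'$, since the $\xi_b$ kill the functions coming from $\kk G'$. By Lemma \ref{L:Conj}, there are $\sigma a\in\bQ'$ and $\eta_a\in\Z$ such that $\theta(g_a)$ and $\theta(g_{a^\ast})$ are conjugate to $g_{\sigma a}^{\eta_a}$ and $g_{(\sigma a)^\ast}^{\eta_a}$. We put $\sigma(a^\ast)=(\sigma a)^\ast$ and $\eta_{a^\ast}=\eta_a$.

The sum in \eqref{Eq:Euler} thus reduces to one term, with coefficient $\eta_a$. The eigenvalues of the $\xi_b$ are integers, so $\eta_a=\pm1$. The cases $c\neq a$ show that distinct edges have distinct images under $\sigma$. Abelianising $\theta(\Phi_s)=\Phi'_s$, we see that $\sigma$ is also surjective and that $\eta_a\epsilon(a)=\epsilon'(\sigma a)$. So $\theta_s$ sends the factors of $\Phi_s$ to conjugates of the factors of $\Phi'_s$, up to a permutation, and it sends $\Phi_s$ to $\Phi'_s$. By Artin's theorem, $\theta_s$ is bijective. Proposition \ref{Pr:Iso} now gives (2).
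\end{proof}

Let $\Br_{n_s}$ act on $G_s$ through the ordered basis $(g_a^{\epsilon(a)})_{a\in T_s}$. An element of $\prod_s\Br_{n_s}$ determines a permutation of $\bQ=\bigsqcup_sT_s$. Let $\mathfrak B_Q$ be the subgroup of the elements for which this permutation commutes with $\ast$. If $Q$ has no loops or multiple edges, $\mathfrak B_Q$ is the product of the pure braid groups.

\begin{cor}\label{Cor:Braid}
The map $\phi\mapsto(\theta_s)_s$ is a surjective homomorphism $\qHAut(A_Q)\to\mathfrak B_Q$. Its kernel is isomorphic to $(\kk^\times\times\Z)^Q$, and it consists of the automorphisms
$$a\mapsto c_a\,g_a^{m_a}a\,,\qquad a^\ast\mapsto c_a^{-1}a^\ast g_a^{-m_a}\qquad(a\in Q,\ c_a\in\kk^\times,\ m_a\in\Z)\,.$$
\end{cor}
\begin{proof}
By Theorem \ref{Thm:Morph}, $\qHAut(A_Q)$ consists of the monomial automorphisms with $\theta_s(\Phi_s)=\Phi_s$. For these, $\eta_a=\epsilon(a)\epsilon(\sigma a)$, so $(\theta_s)\in\mathfrak B_Q$ by Artin's theorem. Conversely, an element of $\mathfrak B_Q$ has the form \eqref{Eq:theta} with these signs, which satisfy $\eta_a=\eta_{a^\ast}$. It therefore lifts by \eqref{Eq:mono}. If $\theta$ is the identity, then $\sigma=\mathrm{id}$, $\eta_a=1$ and $r_a\in\langle g_a\rangle$, which gives the kernel.
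\end{proof}

\subsection{Remaining questions}

Two additive cases are not settled here. We do not know whether $\kk\bQ$ has a unique Hamiltonian structure for every forest. When all the cycles of $Q$ are loops at distinct vertices, the examples of Corollary \ref{Cor:Forest} are degenerate, and we do not know whether there are exotic bisymplectic ones.

\appendix

\section{Proof of Proposition \ref{Pr:Planar}}\label{App}

We may assume that $n\geq1$. Put $v_0=w$ and $v_i=x_i$ for $1\leq i\leq n$. Functions $F\to\kk$ are extended linearly to $\kk F$. Let $Z$ be the space of tuples $f=(f_0,\ldots,f_n)$ of functions on $F$ such that
\begin{equation}\label{Eq:Z}
f_j(\gamma v_j)=f_j(\gamma)\quad\text{for all }\gamma\in F\,,\qquad\sum_jf_j(\del v_j)=0\quad\text{for every Fox derivative }\del\,.
\end{equation}
This definition involves no basis of $F$. Moreover, $\del(rvr^{-1})=\del(r)(v-1)r^{-1}+\del(v)r^{-1}$. So we may replace $v_j$ by $rv_jr^{-1}$, provided that we replace $f_j$ by $\gamma\mapsto f_j(\gamma r)$.

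\subsection{The space $Z$ is a line}

Let $\mathfrak a$ be the augmentation ideal, and let $m_i$ be the exponent sum of $x_i$ in $w$. We have $(x_i-1)\del_{x_i}w\equiv m_i(x_i-1)$ modulo $\mathfrak a^2$. These elements span $\mathfrak a/\mathfrak a^2$ by hypothesis, so every $m_i$ is non-zero in $\kk$. In particular, $w\neq1$.

Taking $\del=\gamma\,\del_{x_i}$ in \eqref{Eq:Z} gives $f_i(\gamma)=-f_0(\gamma\,\del_{x_i}w)$. The invariance of $f_i$ then says that $f_0$ vanishes on $\kk F(x_i-1)\del_{x_i}w$. Hence $f_0$ vanishes on $\mathfrak a$, that is, $f_0$ is constant. So $Z$ is spanned by the tuple of constant functions
$$f^\circ=(1,-m_1,\ldots,-m_n)\,,$$
none of which is zero.

\subsection{Lines in the Cayley tree}

Choose a basis $Y$ of $F$ which minimises the sum of the cyclic lengths of the $v_j$, and conjugate each $v_j$ so that it is cyclically reduced. In the Cayley tree of $(F,Y)$, let $L_j$ be the oriented axis of $v_j$, which passes through $1$. A \emph{line} is a pair $(j,\gamma\langle v_j\rangle)$, pictured as the geodesic $\gamma L_j$. The first condition in \eqref{Eq:Z} says that $f$ is a function on the set of lines.

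The second condition says that $f$ is \emph{balanced} at each edge of the tree: the values of $f$ on the finitely many lines through that edge, counted with signs given by the orientations, sum to zero. Indeed, $\del_yv_j$ is the sum of the suffixes of $v_j$ which follow a letter $y$, minus the sum of the suffixes which begin with a letter $y^{-1}$. For a suffix $q$, the line $\gamma qL_j$ passes through $\gamma$ at the point where $q$ begins. Thus the equation for $\del=\gamma\,\del_y$ is the balancing condition at the edge $\{\gamma y^{-1},\gamma\}$.

Fix a vertex of the tree. Let $W$ be the oriented graph whose vertices are the $2n$ edges at that vertex, and whose edges are the lines through it, each going from its incoming to its outgoing edge. This is the Whitehead graph of the cyclic words $v_j$, and it is the same at every vertex. A function on the lines belongs to $Z$ exactly when it defines a $1$-cycle of $W$ at each vertex of the tree. No vertex of $W$ is isolated, because the $v_j$ generate the abelianisation of $F$.

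\subsection{The Whitehead graph is a circle}

First, $W$ is connected. Otherwise, the tree is the union of two subtrees meeting only at $1$, such that every line lies in one of them and each of them contains a line. Keeping $f^\circ$ on the lines of one subtree and replacing it by zero on the others gives an element of $Z$ which is not a multiple of $f^\circ$.

Next, $W$ has no cut vertex. This is Whitehead's lemma \cite{Wh,St}: if the Whitehead graph of a finite family of cyclic words is connected and has a cut vertex, then a change of basis decreases the total cyclic length.

We claim that every $1$-cycle of $W$, placed at the vertex $1$, extends to an element of $Z$. Suppose that $f$ is defined on all the lines meeting a finite subtree $S$, and that it gives a cycle at each vertex of $S$. Let $\gamma\notin S$ be joined to $S$ by an edge $\varepsilon$. A line through $\gamma$ meets $S$ if and only if it contains $\varepsilon$, and the values on these lines are balanced at $\varepsilon$. They form a $1$-chain of the graph $W$ at $\gamma$, whose boundary is supported on $W\setminus\{\varepsilon\}$ and has coefficient sum zero. As $W\setminus\{\varepsilon\}$ is connected, we can assign values to the remaining lines through $\gamma$ so as to get a cycle. Exhausting the tree proves the claim.

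It follows that $H_1(W;\kk)$ is spanned by the cycle defined by $f^\circ$, which is non-zero on every edge. A connected graph with this property is a circle.

\subsection{The surface}

Take the rose with petals indexed by $Y$. For each $j$, attach an annulus to it by gluing one boundary circle along the cyclic word $v_j$. The link of the vertex is the circle $W$, and each petal is traversed exactly twice in total. We thus get a compact connected surface with fundamental group $F$, whose $n+1$ boundary circles represent the conjugacy classes of the $v_j$.

Its Euler characteristic is $1-n$. Capping off the boundary gives a closed surface of Euler characteristic $2$, which is a sphere. So our surface is a disc with outer boundary $v_0$ and with $n$ holes $v_1,\ldots,v_n$. Choose a base point on the outer boundary, and standard loops $y_i$ around the holes $v_i$ whose product $y_1\cdots y_n$ is the outer boundary, oriented as $v_0$. These loops form a basis of $F$, and $y_i$ is conjugate to $x_i^{\pm1}$. After conjugating them all by one element, their product is $w$. \qed

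\end{document}
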